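# ADAPTIVE BAYESIAN ESTIMATION ON THE FULL EUCLIDEAN SPACE USING A RESCALED GAUSSIAN RANDOM FIELD

Claude

*Autonomous unpublished manuscript*

We study the squared exponential Gaussian field with inverse Gamma bandwidth as a prior for a function on all of $\mathbb R^d$, in density estimation, regression and classification. Van der Vaart and van Zanten proved that on the unit cube this prior is rate-adaptive up to a logarithmic factor, and left the full space open. We determine the contraction rate up to constants, for tails ranging from compact support to arbitrary polynomial decay. The lower bound holds already on a fixed cube. Polynomial tails cost a power of $n$ relative to the minimax rate, and this loss disappears if independent copies of the prior are used on the unit cubes. The posterior is consistent under a single integrability condition, which is void in classification. Without tail conditions, however, no rate can be guaranteed even on compact sets.

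**1. Introduction.** On a bounded domain the difficulty of estimating a function is governed by its smoothness, and one well-chosen bandwidth gives the optimal rate $n^{-\alpha/(2\alpha+d)}$ for $\alpha$-smooth functions of $d$ variables. On an unbounded domain the observations thin out towards infinity, and the tails of their distribution matter as well. The usual rate survives in regression under a moment condition on the design [8], but methods that smooth in the same way everywhere may fail to attain it (see [17] for nearest neighbors, and [10] for the role of tails with mixture priors).

A standard Bayesian method of bandwidth selection starts from the centered Gaussian field $W$ with covariance
$$EW_sW_t=\exp(-\|s-t\|^2),\qquad s,t\in\mathbb R^d,$$
and takes as a prior the law of $W^A=(W_{At})$, where $A^d$ is an independent Gamma variable. Van der Vaart and van Zanten [16] proved that on $[0,1]^d$ the posterior contracts at the minimax rate times a power of $\log n$, simultaneously over Hölder classes and classes of infinitely smooth functions. They conjectured that a logarithmic factor is unavoidable for this prior. They also raised the problem of the full space. There they expected consistency to require tail restrictions, and expected that without these the posterior would still contract at some rate on compact subsets.

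Bhattacharya and Pati [1] took up this problem for regression with Gaussian priors. The closest result that we know is due to Jiang and Tokdar [7]. They obtain an adaptive upper bound in regression with a normal design, Sobolev smoothness above $d/2$ and a modified prior on $A$, using the explicit eigenfunctions that this design provides. For densities on an unbounded domain, [14] first transforms the data to the unit interval. On compact manifolds, Castillo, Kerkyacharian and Picard [4] found the rate $(\log n/n)^{\alpha/(2\alpha+d)}$ for a heat kernel prior with a tuned hyperprior, with a matching lower bound in the white noise model.

In this paper we use the prior of [16], unchanged, on $\mathbb R^d$. The main result gives its exact rate in all three settings, in terms of one function of the distribution of the observation points. For a density of order $\|t\|^{-d-\tau}$ at infinity, the posterior rate and the minimax rate are, apart from logarithms,
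$$n^{-1/(2+d/\alpha+2d/\tau)}\qquad\text{and}\qquad n^{-1/(2+\max(d/\alpha,\,2d/\tau))}.$$
Thus the prior is polynomially suboptimal for every $\alpha$ and $\tau$. The loss is not confined to the tails: they force a large bandwidth, which then oversmooths the center. We also give a simple fixed prior that is adaptive up to logarithms whatever the tails. Finally, we show that consistency needs very little, whereas the expectation about rates on compact sets is false in general.

The uniform norm of $W$ on $\mathbb R^d$ is infinite, so we replace uniform balls by envelopes that widen in the tails. Moreover, the tail of the Gamma distribution is too heavy to exclude the harmful values of $A$. We exclude them by upper bounds on prior mass, a strategy of Castillo [3] and Rousseau and Szabó [11]. The main new ingredient is such a bound, of the right order, for neighborhoods defined by convergence in measure.

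Section 2 contains the statistical results and Section 3 the underlying theorem on Gaussian fields. The proofs are in Sections 4–6.

1.1. *Notation.* The Hölder space $C^\alpha(\mathbb R^d)$ has norm $\|\cdot\|_\alpha$, which dominates the uniform norm $\|\cdot\|_\infty$; for integer $\alpha$ the derivatives of order $\alpha-1$ are Lipschitz. With $\hat w(\lambda)=(2\pi)^{-d}\int e^{i(\lambda,t)}w(t)\,dt$, the space $\mathcal A^{\gamma,r}(\mathbb R^d)$ has square norm $\int e^{\gamma\|\lambda\|^r}|\hat w|^2(\lambda)\,d\lambda$. Balls in these spaces are centered at zero. Cubes have edges parallel to the axes, and $|Q|$ is the volume of $Q$. We put $T_k=k+[0,1)^d$ for $k\in\mathbb Z^d$, and $W^a_t=W_{at}$. The letters $c,C$ denote positive constants that may change from line to line, and $\lesssim$, $\asymp$ denote inequality and equality up to such constants.

**2. Main results.** Let $G$ be a probability measure on $\mathbb R^d$. It is the base measure in density estimation, and the law of the covariate in the other settings. Put $g_k=G(T_k)$ and
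$$\Lambda(x)=\int_{\mathbb R^d}\log(1+xe^{-\|\lambda\|^2})\,d\lambda,\qquad V(z)=\sum_k\Lambda(zg_k),\qquad \eta_n(a)^2=\frac{a^d}{n}V\Big(\frac n{a^d}\Big).\tag{2.1}$$
The function $\Lambda$ is increasing and concave, with $\Lambda(x)\sim\pi^{d/2}x$ as $x\downarrow0$ and $\Lambda(x)\asymp(1+\log x)^{1+d/2}$ for $x\ge1$. Hence $V(z)/z$ decreases to zero, and $\eta_n$ is continuous and increasing.

We call $G$ *regular* if there are constants $c>0$, $b>1$ and disjoint cubes $Q_k$, $k\in\mathbb Z^d$, of a common size such that
$$G(dt)\ge c\,g_k\,dt\quad\text{on }Q_k,\text{ for every }k,\tag{2.2}$$
$$V(bz)\le\tfrac12bV(z),\qquad z\ge1.\tag{2.3}$$
The following measures are regular; the orders of $V$ are for $z\ge2$.

- (a) $G$ has compact support, and a density bounded away from zero on some cube. Then $V(z)\asymp(\log z)^{1+d/2}$.
- (b) $G$ has a density between $c_1e^{-c_2\|t\|^\beta}$ and $c_3e^{-c_4\|t\|^\beta}$, for some $\beta>0$. Then $V(z)\asymp(\log z)^{1+d/2+d/\beta}$.
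- (c) $G$ has a density of order $(1+\|t\|)^{-d-\tau}$, for some $\tau>0$. Then $V(z)\asymp z^{d/(d+\tau)}$.

The orders of $V$ follow by direct summation, and they imply (2.3). For (2.2), subdivide the given cube in case (a), and take $Q_k=\theta T_k$ with small $\theta$ in cases (b) and (c).

2.1. *Density estimation.* The data $\mathcal D_n$ are a sample $X_1,\dots,X_n$ from a density $p_0$ relative to $G$. Write $p_w=e^w/\int e^w\,dG$, and let $\Pi$ be the prior under which $w=W^A$. The normalizing integral has mean $e^{1/2}$, so it is finite almost surely. Unless stated otherwise, $p_0=p_{w_0}$.

Let $h^2=\int(\sqrt{p_w}-\sqrt{p_0})^2\,dG$ be the square Hellinger distance to the truth, and let $h_Q^2\le h^2$ be the same integral restricted to a set $Q$. Call a sequence of sets *negligible* if their posterior masses tend to zero in probability under the true distribution. The posterior *contracts at rate* $\varepsilon_n$ if $\{h\ge M\varepsilon_n\}$ is negligible for a sufficiently large constant $M$.

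THEOREM 2.1. *Let $G$ be regular. Let $\mathcal F$ be a ball in $C^\alpha(\mathbb R^d)$, $\alpha>0$, or in $\mathcal A^{\gamma,r}(\mathbb R^d)$, $0<r\le1$. In the first case let $a_n$ solve $\eta_n(a)=(a\sqrt{\log n})^{-\alpha}$, and in the second let $a_n=(\log n)^{1/r-1/2}$. Put $\varepsilon_n=\eta_n(a_n)$.*

- *(i) The posterior contracts at rate $\varepsilon_n$, uniformly in $w_0\in\mathcal F$.*
- *(ii) Let $Q$ be any cube on which $G$ dominates a positive multiple of Lebesgue measure. If $r=1$, assume that $\gamma$ is sufficiently small. Then there are $c>0$ and true parameters $w_{0,n}\in\mathcal F$ under which $\{h_Q\le c\varepsilon_n\}$ is negligible. For noninteger $\alpha$ a single function, independent of $n$, has this property.*

In the three examples the rate $\varepsilon_n$ has the following order.

| $G$ | $C^\alpha(\mathbb R^d)$ | $\mathcal A^{\gamma,r}(\mathbb R^d)$, $r\le1$ |
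|---|---|---|
| (a) | $(\log n/n)^{\alpha/(2\alpha+d)}$ | $n^{-1/2}(\log n)^{(1+d/r)/2}$ |
| (b) | $((\log n)^{1+d/\beta}/n)^{\alpha/(2\alpha+d)}$ | $n^{-1/2}(\log n)^{(1+d/r+d/\beta)/2}$ |
| (c) | $(n(\log n)^{d/2})^{-1/(2+d/\alpha+2d/\tau)}$ | $((\log n)^{d/r-d/2}/n)^{\tau/(2\tau+2d)}$ |

The uniform distribution on $[0,1]^d$ gives the setting of Theorem 2.1 in [16]. The first row lowers the power of the logarithm in that theorem from $(4\alpha+d)/(4\alpha+2d)$ to $\alpha/(2\alpha+d)$ in the Hölder case, and from $d+1+d/(2r)$ to $1/2+d/(2r)$ in the smooth case. It also confirms that a logarithm is needed. For $r>1$ the upper bound for $r=1$ applies by inclusion. This improves on [16] as well, but we do not claim that it is sharp. We also do not determine the exact rate for irregular $G$.

If the tails are light and the power of the logarithm is not of interest, then neither regularity of $G$ nor boundedness of $w_0$ is needed. Let $G_0$ be the true law of $X_1$.

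THEOREM 2.2. *Suppose that $\int e^{\|t\|^\beta}d(G+G_0)(t)<\infty$ for some $\beta>0$, and that the norm of $w_0$ in $C^\alpha[-R,R]^d$ grows at most polynomially in $R$. Then the posterior contracts at rate $n^{-\alpha/(2\alpha+d)}(\log n)^\kappa$ for some $\kappa$.*

The next theorem describes what remains when the tails are left free.

THEOREM 2.3.

- *(i) For every $G$ and every $G$-density $p_0$ with $\int p_0\log p_0\,dG<\infty$, the posterior is consistent: $\{h\ge\varepsilon\}$ is negligible for every $\varepsilon>0$.*
- *(ii) Let $G$ have a positive continuous density, let $Q$ be a cube and let $\rho_n\to0$. There is a bounded, infinitely differentiable $w_0$ that vanishes on $Q$ such that $\{h_Q\le\rho_n\}$ is negligible along a subsequence.*

The loss in case (c) comes from having only one bandwidth. Let $(W^{(k)},A_k)$ be independent copies of $(W,A)$, and define the *tiled prior* as the law of $t\mapsto\sum_kW^{(k)}_{A_kt}1_{T_k}(t)$. This law does not depend on $n$, $\alpha$ or $G$. Independent local fields were used on a bounded domain in [13]. Put
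$$\varepsilon_n^*=\Big(\sum_kg_k(1+ng_k)^{-2\alpha/(2\alpha+d)}\Big)^{1/2}.$$

THEOREM 2.4. *Let $\mathcal F$ be a ball in $C^\alpha(\mathbb R^d)$, $\alpha>0$. For every $G$, the posterior for the tiled prior contracts at rate $\varepsilon_n^*(\log n)^{1+d}$, uniformly in $w_0\in\mathcal F$. If $G$ satisfies (2.2), then the minimax risk over $\mathcal F$ for square Hellinger loss is at least a multiple of $\varepsilon_n^{*2}$.*

In case (c), $\varepsilon_n^*$ has order $n^{-1/(2+\max(d/\alpha,2d/\tau))}$, with an additional logarithmic factor if $\tau=2\alpha$. For instance, for a Lipschitz function and the Cauchy distribution on the line, the stationary prior gives $n^{-1/5}$ and the tiled prior the optimal $n^{-1/4}$, up to logarithms.

2.2. *Random design regression.* Since the tails of the design are the issue, we take the design to be random rather than fixed as in [16]. The data are independent pairs $(X_i,Y_i)$ with $X_i\sim G$ and $Y_i\mid X_i\sim N(w_0(X_i),\sigma_0^2)$. The standard deviation is either known, or has an independent prior with a density bounded away from zero on a compact interval in $(0,\infty)$ that contains $\sigma_0$.

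Now $p_w=p_{w,\sigma}$ is the joint density of one pair, and $h_Q$ restricts the Hellinger integral to $X\in Q$. We have
$$h^2\asymp\int\big((w-w_0)^2\wedge1\big)\,dG+(\sigma-\sigma_0)^2 .$$

THEOREM 2.5. *Theorems 2.1–2.4 hold for regression, where the condition in Theorem 2.3(i) becomes $w_0\in L_2(G)$. This condition cannot be omitted. If $G$ has a positive continuous density and $Q$ is a cube, then there are $c>0$ and an infinitely differentiable $w_0$ that vanishes on $Q$ such that $\{h_Q\ge c\}$ is not negligible.*

2.3. *Classification.* The data are independent pairs with $X_i\sim G$, $Y_i\in\{0,1\}$ and $P(Y_i=1\mid X_i)=r_0(X_i)$. We model $r_0$ by $\Psi(w)$, for $\Psi$ the logistic or normal distribution function, and define $p_w$, $h$ and $h_Q$ as in regression. The distance $h$ dominates a multiple of $\|\Psi(w)-r_0\|_{L_2(G)}$.

THEOREM 2.6. *Theorems 2.1–2.4 hold for classification, with $w_0=\Psi^{-1}(r_0)$. Theorem 2.3(i) holds for every $G$ and every measurable $r_0:\mathbb R^d\to[0,1]$.*

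Thus the classification posterior is consistent at every distribution on $\mathbb R^d\times\{0,1\}$. See [5] for consistency with bounded covariates.

**3. Rescaled Gaussian fields.** A *tolerance* is a function $\delta:\mathbb R^d\to(0,1]\cup\{\infty\}$ that is constant on each $T_k$ and finite on only finitely many of them. It has *size* $\varepsilon$ under a measure $\nu$ if $\int(\delta^2\wedge1)\,d\nu\le\varepsilon^2$. The sets $\{w:|w|\le\delta\}$ take the place of uniform balls.

For $z\ge e$, let $\delta_z$ equal $(zg_k)^{-1/2}$ on $T_k$ if $zg_k\ge1$, and $\infty$ otherwise. Then
$$\int(\delta_z^2\wedge1)\,dG=\sum_k\Big(g_k\wedge\frac1z\Big)\lesssim\frac{V(z)}z,\qquad \#\{k:zg_k\ge1\}\lesssim V(z).\tag{3.1}$$

THEOREM 3.1.

- *(i) There is a constant $C$, depending only on $d$, such that for every $G$, $z\ge e$ and $a>0$,*
$$P(|W^a|\le\delta_z)\ge\exp\big(-C(a\vee\sqrt{\log z})^d\,V(z)\big).$$
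- *(ii) If $G$ is regular, then for every $M$ there are $c,C>0$ such that, for $z\ge C$, $a\ge C\sqrt{\log z}$ and every measurable $w_0$,*
$$P\Big(\inf_{s\in\mathbb R}\int\big((W^a-w_0-s)^2\wedge1\big)\,dG\le M\frac{V(z)}z\Big)\le\exp\big(-ca^dV(z)\big).$$

The neighborhood in (i) is small enough to control the likelihood. The one in (ii) is large enough to contain a Hellinger ball; the free constant $s$ accounts for the normalization of densities. The exact rates result from the agreement of the two exponents.

**4. Auxiliary results.** We view all fields as random elements of the separable Fréchet space $\prod_kC(\overline{T_k})$. Let $Z$ be a centered Gaussian element with reproducing kernel Hilbert space (RKHS) $\mathbb H$ and unit ball $\mathbb H_1$. For closed, convex, symmetric sets $U,U'$, and for $v\in\mathbb H$ and $x>0$,
$$P(Z\in U\cap U')\ge P(Z\in U)P(Z\in U'),\tag{4.1}$$
$$P(Z\in v+U)\ge e^{-\|v\|_{\mathbb H}^2/2}P(Z\in U),\tag{4.2}$$
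$$P(Z\notin\sqrt{8x}\,\mathbb H_1+U)\le e^{-x}\qquad\text{if }P(Z\in U)\ge e^{-x}.\tag{4.3}$$
The first is the Gaussian correlation inequality [12], applied to countable intersections of slabs. The others follow from the Cameron–Martin formula and Borell's inequality (see [2] and [6], Chapter 11).

The field $W^a$ has spectral density $f_a(\lambda)=(2\sqrt\pi a)^{-d}e^{-\|\lambda\|^2/(4a^2)}$, and its RKHS $\mathbb H^a$ has square norm $\int|\hat v|^2/f_a$. Therefore
$$\|v\|_{\mathbb H^{a'}}^2\le2^d\|v\|^2_{\mathbb H^a},\qquad a\le a'\le2a.\tag{4.4}$$

We begin with a small-ball bound on a cube. The power $1+d/2$ is the one found for heat kernels in [4].

LEMMA 4.1. *For $L>0$ and $\ell\ge1$,*
$$-\log P\Big(\sup_{t\in[0,L]^d}|W_t|\le e^{-\ell}\Big)\lesssim(L\vee\sqrt\ell)^d\,\ell^{1+d/2}.$$

PROOF. By stationarity and (4.1) it suffices to obtain the bound $C\ell^{d+1}$ for $L=\sqrt\ell$. Represent the field as $W_t=e^{-\|t\|^2}\sum_jZ_j(\sqrt2t)^j/\sqrt{j!}$, where $j$ runs over the multi-indices and the $Z_j$ are independent standard normal variables. By the Cauchy–Schwarz inequality, $\sum_{i\ge0}x^i/\sqrt{i!}\le\sqrt2e^{x^2}$. Hence the inequalities $|Z_j|\le2^{|j|}e^{-10d\ell}$, for all $j$, imply that $|W_t|\le2^{d/2}e^{-2d\ell}\le e^{-\ell}$ on $[0,\sqrt\ell]^d$.

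There are $O(\ell^d)$ indices for which the bound on $Z_j$ is below one, and each contributes $O(\ell)$ to minus the log probability. The other indices together contribute at most a multiple of $\sum_{i\ge0}(\ell+i)^{d-1}e^{-4^i/2}\lesssim\ell^{d-1}$. □

The next lemma refines Lemmas 4.3 and 4.4 of [16] by using frequencies beyond $a$.

LEMMA 4.2. *(i) Let $w\in C^\alpha(\mathbb R^d)$ have support of volume at most $N$, and let $1\le a\le K$. There is $v\in\mathbb H^a$ with*
$$\|v-w\|_\infty\lesssim\|w\|_\alpha K^{-\alpha},\qquad\|v\|_{\mathbb H^a}^2\lesssim Na^d\big(\|w\|_\infty^2+\|w\|_\alpha^2a^{-2\alpha}e^{K^2/(4a^2)}\big).$$
*(ii) Let $w$ belong to a fixed ball in $\mathcal A^{\gamma,r}(\mathbb R^d)$, $r\le1$, and let $K^{2-r}\le4\gamma a^2$. There is $v\in\mathbb H^a$ with $\|v-w\|_\infty\lesssim e^{-\gamma K^r/4}$ and $\|v\|^2_{\mathbb H^a}\lesssim a^d$.*

PROOF. (i) Take $\psi$ such that $(2\pi)^d\hat\psi$ is smooth, even, $[0,1]$-valued, equal to one near zero and supported in the unit ball. Put $\psi_K=K^d\psi(K\cdot)$ and $v=w*\psi_K$. The Taylor remainder of $w(t+s)$ around $t$ is $O(\|w\|_\alpha\|s\|^\alpha)$, and the moments of $\psi$ of positive order vanish. This gives the first bound.

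For fixed $s$ the remainder vanishes outside a set of volume $2N$. Thus Minkowski's inequality gives $\|w-w*\psi_a\|_2^2\lesssim N\|w\|_\alpha^2a^{-2\alpha}$, which also bounds $\int_{\|\lambda\|>a}|\hat w|^2$. The second bound follows by splitting $\int_{\|\lambda\|\le K}|\hat w|^2/f_a$ at $\|\lambda\|=a$.

(ii) Take $\hat v=\hat w1_{\|\lambda\|\le K}$. The first bound follows from the Cauchy–Schwarz inequality. The second holds because $\|\lambda\|^2/(4a^2)\le\gamma\|\lambda\|^r$ for $\|\lambda\|\le K$. □

The lower bounds rest on the fact that $W^a$ cannot follow a rapid oscillation, even in measure. For a cube $Q$ let $J_m(v)=|Q|^{-1}\int_Q|\partial_1^mv|$. Say that $v$ *oscillates on $Q$ with frequency $K$ and amplitude $\xi$* if, outside an exceptional subset of $Q$ of volume at most $|Q|/100$, we have $v(t)\ge\xi$ where $\cos Kt_1\ge1/2$, and $v(t)\le-\xi$ where $\cos Kt_1\le-1/2$.

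LEMMA 4.3. *If a smooth function $v$ oscillates in this way, $m\ge1$, and the side of $Q$ is at least $4\pi m/K$, then $J_m(v)\ge\xi(K/200)^m$.*

PROOF. Cover at least half of $Q$ by disjoint segments in the first coordinate direction, each of length $\rho=4\pi m/K$, that is, $2m$ periods. By Markov's inequality, the segments of which at most a fraction $1/12$ is exceptional fill at least a third of $Q$.

In such a segment at least $m$ periods are less than one third exceptional. Each of these periods contains a point with $v\ge\xi$ and a point with $v\le-\xi$. We can therefore select $m+1$ points at which $|v|\ge\xi$ with alternating signs. The divided differences of $v$ over the first $m$ and over the last $m$ of these points have opposite signs and modulus at least $\xi\rho^{1-m}$. By the mean value theorem for divided differences, $\partial_1^{m-1}v$ varies by at least $2(m-1)!\,\xi\rho^{1-m}$ on the segment.

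Since $(m-1)!\ge(m/(2e))^m$, we obtain $J_m(v)\ge\frac23\xi(K/(8\pi e))^m\ge\xi(K/200)^m$. □

LEMMA 4.4. *For $m\ge d$, $0<a\le\bar a$ and $x\ge2$, and a constant $c$ that depends only on $d$,*
$$P\big(J_m(W^a)\ge x(\bar a\sqrt{2m})^m\big)\le\exp(-c|Q|\bar a^dx^2).$$

PROOF. The variance of $\partial_1^mW^a_t$ is $\int\lambda_1^{2m}f_a\le(2m\bar a^2)^m$. The covariance operator of $\partial_1^mW^a$ in $L_2(Q)$ has norm at most
$$(2\pi)^d\sup_\lambda\lambda_1^{2m}f_a(\lambda)\le\pi^{d/2}\bar a^{-d}(2m\bar a^2)^m.$$
Apply Gaussian concentration to $\|\partial_1^mW^a\|_{L_2(Q)}\ge|Q|^{1/2}J_m(W^a)$. □

The remaining lemmas treat the three statistical settings together; terms in $\sigma$ occur only in regression. Put $\nu=(G+G_0)/2$. From now on sizes of tolerances refer to $\nu$. If $w_0$ is bounded, then $\nu\lesssim G$ and, for every measurable $Q$,
$$h_Q^2\gtrsim\inf_{s\in\mathbb R}\int_Q\big((w-w_0-s)^2\wedge1\big)\,dG,\tag{4.5}$$
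with constants that depend on $w_0$ only through a bound on $\|w_0\|_\infty$. For densities this follows from $(e^{u/2}-1)^2\gtrsim u^2\wedge1$. In the other settings it holds with $s=0$. For classification, $\sqrt\Psi$ has a positive continuous derivative. For regression, the affinity of two normal laws with means $u$ apart is $(2\sigma\sigma_0/(\sigma^2+\sigma_0^2))^{1/2}e^{-u^2/(4\sigma^2+4\sigma_0^2)}$.

Let $F(x)=\cosh x-1$ and $\Delta(v)=\int\big((v-w_0)^2+(v-w_0)^4\big)\,d\nu$.

LEMMA 4.5. *(i) Let $Z$ be a centered Gaussian field with unit variances, $v$ an element of its RKHS, and $\delta$ a tolerance of size $\varepsilon$. Then*
$$P\Big(\int F(Z-v)\,d\nu\le3\varepsilon^2\Big)\ge\tfrac12e^{-\|v\|^2_{\mathbb H}/2}P(|Z|\le\delta).$$
*(ii) If $v\le B+w_0^+$, then the mean and variance of $\log(p_0/p_w)$ under $P_0$ are bounded by a multiple of*
$$\int F(w-v)\,d\nu+\Delta(v)+(\sigma-\sigma_0)^2.$$
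*The multiple depends only on $B$, the setting and, for densities, a lower bound on $\int e^{w_0}dG$.*

PROOF. (i) Let $T=\{\delta<\infty\}$. Since $EF(Z_t)<1$ and $\nu(T^c)\le\varepsilon^2$, the closed, convex, symmetric event $\int_{T^c}F(Z)\,d\nu\le2\varepsilon^2$ has probability at least $1/2$. If $|Z|\le\delta$, then $\int_TF(Z)\,d\nu\le\varepsilon^2$. Now use (4.1) and (4.2).

(ii) Put $x=w-v$, $y=v-w_0$ and $u=x+y$, so that $u^2+u^4\lesssim F(x)+y^2+y^4$. In regression, direct calculation bounds the mean and variance by a multiple of $\int(u^2+u^4)\,dG+(\sigma-\sigma_0)^2$. In classification, $\log\Psi$ and $\log(1-\Psi)$ have bounded second derivatives. Hence $\log(p_w/p_0)$ is $u$ times the score plus $O(u^2)$. The score has conditional mean zero and bounded conditional variance, so the same bound holds.

For densities, the variance is at most $\int u^2\,dG_0$ and the mean is
$$\log\int e^u\,dG_0-\int u\,dG_0\le\int(e^u-1-u)\,dG_0\le\int(u^2+e^u1_{u>1})\,dG_0.$$
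If $u>1$, then $x>1/2$ or $y>1/2$, and hence $e^x\lesssim F(x)+y^2$. Finally, $e^y\,dG_0=e^v\,dG/\int e^{w_0}dG\lesssim d\nu$, because $e^v\le e^B(1+e^{w_0})$. □

We next construct tests. The covering argument is that of [9] and [15]. An additional step is needed for densities, because a tolerance does not control the normalizing constant.

LEMMA 4.6. *Let $\delta$ be a tolerance of size $\varepsilon$, with $n\varepsilon^2\ge\log n\ge1$. Let $\mathcal Z$ be a family of centered Gaussian fields, each with $P(|Z|\le\delta)\ge e^{-n\varepsilon^2}$. Suppose that, after restriction to $T=\{\delta<\infty\}$, their RKHS unit balls are contained in $2^{d/2}$ times the unit ball $\mathbb H_1$ of one member. Then there is a test $\phi$ such that, for all $Z\in\mathcal Z$ and all $\sigma$,*
$$P_0^n\phi\le e^{-n\varepsilon^2},\qquad E\big[1\{h(p_Z,p_0)\ge M_0\varepsilon\}\,P_Z^n(1-\phi)\big]\le2e^{-n\varepsilon^2}.$$
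*The constant $M_0\ge2$ depends only on $d$ and the setting.*

PROOF. Put $x=n\varepsilon^2$ and $U=\{w:|w|\le\delta\}$. By (4.2), a collection of disjoint translates of $U$ with centers in $2^{d/2}\sqrt{8x}\,\mathbb H_1$ has at most $e^{Cx}$ members. Take a maximal collection, with centers $v_i$. By (4.3), the sets $v_i+3U$ cover all but $e^{-x}$ of the law of every $Z\in\mathcal Z$.

Fix a center $v$ and $\zeta\ge2\varepsilon$. We claim that, for a constant $C_1$, the densities $p_w$ with $w\in v+3U$ and $h\ge C_1\zeta$ lie in $O(\sqrt n)$ convex sets at Hellinger distance at least $\zeta$ from $p_0$. In regression and classification,
$$h^2(p_{w,\sigma},p_{w',\sigma'})\lesssim\int\big((w-w')^2\wedge1\big)\,dG+(\sigma-\sigma')^2.$$
So the claim follows by using Hellinger balls of radius $O(\varepsilon)$ and a grid for $\sigma$.

For densities, the convex set of $q$ with $\int_{T^c}q\,dG\ge4\zeta^2$ is at distance at least $2\zeta-G_0(T^c)^{1/2}\ge\zeta$ from $p_0$. The other densities in question belong to the set $\mathcal C$ of densities $q$ such that $\int_{T^c}q\,dG<4\zeta^2$ and $\mu e^{v-3\delta}\le q\le\mu e^{v+3\delta}$ on $T$ for some $\mu>0$. This set is also convex.

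If $\mathcal C$ is not at distance at least $\zeta$ from $p_0$, take $q\in\mathcal C$ with $h(q,p_0)<\zeta$. Every $q'\in\mathcal C$ satisfies $\sqrt{q'}=\mu'e^u\sqrt q$ on $T$, with $\mu'>0$ and $|u|\le3\delta$. In $L_2(G)$,
$$\|e^u\sqrt q1_T-\sqrt{p_0}\|\le C\|\delta\sqrt q1_T\|+3\zeta\lesssim\zeta,\qquad\|\mu'e^u\sqrt q1_T-\sqrt{q'}\|\le2\zeta.$$
Normalizing a vector at most doubles its distance to a given unit vector. Hence $h(q',p_0)<C_1\zeta$ for all $q'\in\mathcal C$, and $\mathcal C$ is not needed in the cover. This proves the claim.

By the theorem of Le Cam and Birgé ([6], Appendix D), a convex set at distance $\zeta$ from $p_0$ can be tested with both error probabilities at most $e^{-n\zeta^2/2}$. Take the maximum of these tests, with $\zeta$ a large multiple of $\varepsilon$. □

Call $\varepsilon_n$ a *prior rate* if $n\varepsilon_n^2\ge\log n$ eventually and, with probability tending to one, the likelihood ratio $\prod_{i\le n}p_w/p_0$ has prior mean at least $e^{-n\varepsilon_n^2}$. In that case Fubini's theorem shows that sets $B_n$ are negligible whenever there are tests with
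$$P_0^n\phi_n\to0,\qquad\int_{B_n}P_w^n(1-\phi_n)\,d\Pi=O(e^{-2n\varepsilon_n^2}).\tag{4.6}$$
In particular, sets of prior mass $O(e^{-2n\varepsilon_n^2})$ are negligible. Write $\varphi(a,\delta)=\sup_{a'\le a}-\log P(|W^{a'}|\le\delta)$. In the following lemma the truth may depend on $n$, and $n$ may run through a subsequence.

LEMMA 4.7. *(i) Let $a_n\ge1$, and let $v_n\in\mathbb H^{a_n}$ satisfy $v_n\le B+w_0^+$ and $\Delta(v_n)\le\varepsilon_n^2$. Suppose that, for a tolerance $\delta$ of size $\varepsilon_n$,*
$$\max\{\log n,\ a_n^d,\ \|v_n\|^2_{\mathbb H^{a_n}},\ \varphi(2a_n,\delta)\}\le n\varepsilon_n^2.$$
*Then $D\varepsilon_n$ is a prior rate, where $D\ge1$ depends only on the prior and the multiple in Lemma 4.5(ii).*

*(ii) If $\varepsilon_n$ is a prior rate, then $\{A^d>Cn\varepsilon_n^2\}$ is negligible, where $C$ depends only on the law of $A$.*

*(iii) Let $\bar\varepsilon_n$ be a prior rate and $\bar a_n\le n^2$. If $\varphi(\bar a_n,\delta)\le n\bar\varepsilon_n^2$ for a tolerance $\delta$ of size $\bar\varepsilon_n$, then $\{A\le\bar a_n,\ h\ge2M_0\bar\varepsilon_n\}$ is negligible.*

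PROOF. (i) The event $\{a_n\le A\le2a_n,\ |\sigma-\sigma_0|\le\varepsilon_n\}$ has prior mass at least $e^{-Cn\varepsilon_n^2}$. By (4.4) and Lemma 4.5, the same is true, for a larger $C$, of the set on which $\log(p_0/p_w)$ has mean and variance at most $C\varepsilon_n^2$. Restrict the prior to this set, and apply Jensen's and Chebyshev's inequalities.

(ii) This follows from the exponential tail of $A^d$.

(iii) We may assume that $\bar\varepsilon_n\le1$. By (4.4), Lemma 4.6 applies with $\varepsilon=2\bar\varepsilon_n$ to each of the families $\{W^a:2^{-i-1}\bar a_n<a\le2^{-i}\bar a_n\}$, $0\le i<n^2$. The maximum of the tests has level at most $n^{-2}$. The remaining small values of $A$ have prior mass at most $e^{-cn^2}$. Thus (4.6) holds. □

**5. Proof of Theorem 3.1.** For (i), apply Lemma 4.1 on each cube $T_k$ with $zg_k\ge1$, taking $L=a$ and $\ell=1\vee\log(zg_k)\le\log z$. Multiply the bounds using (4.1), and note that $\ell^{1+d/2}\lesssim\Lambda(zg_k)$.

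For (ii), shrink the cubes $Q_k$ so that they have side $\theta$ and mutual distances at least $\theta$. Let $\ell_*$ be a large constant depending only on $d$. Take $C$ so large that $L:=a\theta\ge\sqrt{\log z}$.

5.1. *Reduction to finitely many cubes.* For $y\le z$ put
$$\ell_k=\log(yg_k),\qquad I=\{k:\ell_k\ge\ell_*\},\qquad S=\sum_{k\in I}\ell_k^{1+d/2}.$$
We first show that $V(y)\lesssim S$ for large $y$. Choose $x_0<1$ such that $\Lambda(bx)\ge\frac34b\Lambda(x)$ for $x\le x_0$. By (2.3), for any $y'\ge1$ the terms with $y'g_k\le x_0$ contribute at most two thirds of $V(y')$. For $y'=x_0e^{-\ell_*}y$ the other terms have $k\in I$. Hence $V(y)\le(y/y')V(y')\lesssim S$.

Now take $y=z/b^i$. Then $V(z)/z\le2^{-i}V(y)/y$ and $V(z)\le b^iV(y)$. Given $c_0>0$, we can therefore fix $i$, depending on $M$ and $c_0$, such that the following holds by (2.2). On the event $E$ in (ii) there is $s$ such that $u=W^a-w_0-s$ satisfies
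$$\sum_{k\in I}e^{\ell_k}\beta_k\le c_0S,\qquad\text{where }\beta_k=\frac1{|Q_k|}\int_{Q_k}(u^2\wedge1)\,dt.\tag{5.1}$$
Since $S\gtrsim V(z)$, it suffices to prove that $P(E)\le2e^{-ca^dS}$. The factor 2 is absorbed for large $z$.

5.2. *A random grid.* For $k\in I$, divide $Q_k$ into $m_k^d$ equal cubes, where $m_k=\lfloor L\sqrt{\ell_k/d}/\pi\rfloor$. Because $L^2\ge\ell_k\ge\ell_*$, we have $4\le m_k\le L^2$. Choose one point in each small cube, all at the same uniformly distributed relative position, independently of $W$. Call the resulting set $\Gamma$.

Give the points in $Q_k$ weight $\ell_k$, so that the total weight is $\Omega=\sum_Im_k^d\ell_k\asymp a^dS$. Call a point $t\in Q_k$ *good* if $|u(t)|\le e^{-\ell_k/4}$. Under (5.1), the expected weight of the points that are not good is at most
$$\sum_Im_k^d\ell_ke^{\ell_k/2}\beta_k\lesssim a^d\sum_Ie^{\ell_k}\beta_k\le c_0a^dS.$$
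For small $c_0$ the left side is at most $\Omega/4$. By Markov's inequality and Fubini's theorem,
$$P(E)\le2\sup_\Gamma P(\text{for some }s\text{ the good points have weight at least }\Omega/2).\tag{5.2}$$

5.3. *The field on the grid.* Fix $\Gamma$. The points $at$, for $t\in\Gamma\cap Q_k$, lie in a shifted lattice of mesh $\rho=L/m_k$, where $\pi\sqrt{d/\ell_k}\le\rho\le1/2$. Restricting the spectral integral to $[-\pi/\rho,\pi/\rho]^d$ and using Parseval's identity, we find
$$\operatorname{var}\sum_{t\in\Gamma\cap Q_k}x_tW^a_t\ge\Big(\frac{\sqrt\pi}\rho\Big)^de^{-d\pi^2/(4\rho^2)}\sum x_t^2\ge2e^{-\ell_k/4}\sum x_t^2.$$
The covariances between points in different cubes form a symmetric matrix with row sums at most $CL^{2d}\sum_{j\ge1}j^de^{-j^2L^2}\le e^{-L^2/4}$. Its norm is thus at most $e^{-\ell_k/4}$, for every $k\in I$. It follows that the covariance matrix of $(W_t^a:t\in\Gamma)$ dominates the diagonal matrix with entries $e^{-\ell_k/4}$. So this vector is distributed as a Gaussian vector plus independent noise, with independent coordinates of standard deviations $e^{-\ell_k/8}$.

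Fix $\Gamma'\subset\Gamma$ of weight at least $\Omega/2$, and let $t^*$ be a point of $\Gamma'$ of largest weight. This weight is at most $\Omega/4$. If all points of $\Gamma'$ are good for some $s$, then $|u(t)-u(t^*)|\le2e^{-\ell_k/4}$ for $t\in\Gamma'\cap Q_k$, and these inequalities do not involve $s$. Condition on everything except the noise at $\Gamma'\setminus\{t^*\}$. The inequalities are then independent, with probabilities at most $2e^{-\ell_k/8}$. Their joint probability is at most $2^{\#\Gamma}e^{-\Omega/32}$.

There are at most $2^{\#\Gamma}$ sets $\Gamma'$, and $\#\Gamma\le\Omega/\ell_*$. For large $\ell_*$, (5.2) gives $P(E)\le2e^{-\Omega/64}$. □

**6. Proofs of the main results.** The arguments in Sections 6.1–6.6 apply to all three settings. They therefore also prove Theorem 2.6 and the first assertion of Theorem 2.5.

6.1. *The posterior of the bandwidth.* Let $G$ be regular and $w_0$ bounded. By (3.1) and Theorem 3.1(i), if $\sqrt{\log n}\le a\le(n/e)^{1/d}$ and $z=n/a^d$, then
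$$\delta_z\text{ has size }C\eta_n(a),\qquad\varphi(2a,\delta_z)\le Cn\eta_n(a)^2.\tag{6.1}$$
By (2.3) and the monotonicity of $V(z)$ and $V(z)/z$, there is $\kappa>0$ such that
$$ct^\kappa\eta_n(a)\le\eta_n(ta)\le t^{d/2}\eta_n(a),\qquad t\ge1,\ (ta)^d\le n.\tag{6.2}$$

LEMMA 6.1. *Let $G$ be regular and $\|w_0\|_\infty\le B$, where $w_0$ may depend on $n$. Let $\sqrt{\log n}\le a_n\le n^\rho$ for some $\rho<1/d$, put $\varepsilon_n=\eta_n(a_n)$, and suppose that $D\varepsilon_n$ is a prior rate. Then $\{A>La_n\}\cup\{h>L\varepsilon_n\}$ is negligible, for a constant $L$ that depends only on $B$, $D$, $G$, the prior and the setting.*

PROOF. We have $n\varepsilon_n^2\gtrsim(\log n)^{1+d}$, and $\varepsilon_n\lesssim n^{-c}$ by (6.2). By Lemma 4.7(ii) we may discard the set where $A^d$ exceeds a multiple of $n\varepsilon_n^2=o(n)$. Cover the remaining values above $La_n$ by $O(\log n)$ intervals $(\bar a/2,\bar a]$, with $\bar a=2^iLa_n$, $i\ge1$. Then $z=n/\bar a^d\to\infty$, uniformly over these intervals.

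Fix an interval and put $\eta=\eta_n(\bar a)$. By (4.4), (6.1) and Lemma 4.6 there is a test of level at most $e^{-n\eta^2}\le1/n$ whose integrated error over $\{h\ge C\eta\}$, given any $A=a$ in the interval, is at most $2e^{-n\eta^2}$. By (4.5) and Theorem 3.1(ii), which applies if $L$ is large, the set $\{h<C\eta\}$ has prior mass at most $e^{-cn\eta^2}$ given $A=a$. Thus the integrated error over all $w$ is at most $3e^{-cn\eta^2}$, with $c$ independent of $L$.

By (6.2), $\eta\gtrsim L^\kappa\varepsilon_n$. For large $L$ the maximum of the tests therefore satisfies (4.6) for the prior rate $D\varepsilon_n$, and $\{A>La_n\}$ is negligible. Finally apply Lemma 4.7(iii) with $\bar a_n=La_n$, using (6.1) and (6.2), and increase $L$. □

6.2. *Proof of Theorem 2.1(i).* In the Hölder case, the inequalities $(a^d/n)^{1/2}\lesssim\eta_n(a)\lesssim(a^d/n)^{\kappa/d}$ for $a^d\le n$ show that $n^c\lesssim a_n\lesssim n^{1/(2\alpha+d)}$. Let $z=n/a_n^d$ and $T=\{\delta_z<\infty\}$. By (3.1), $T$ consists of $O(V(z))$ unit cubes and $G(T^c)\lesssim\varepsilon_n^2$.

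Mollifying the indicator of a neighborhood of $T$ gives a function $0\le\chi\le1$ that equals one on $T$, has support of volume $O(V(z))$, and has derivatives bounded independently of $n$. Apply Lemma 4.2(i) to $\chi w_0$, with $a=a_n$ and $K=a_n\sqrt{8\alpha\log a_n}\asymp a_n\sqrt{\log n}$. This yields uniformly bounded functions $v_n$ with
$$\Delta(v_n)\lesssim K^{-2\alpha}+G(T^c)\lesssim\varepsilon_n^2,\qquad\|v_n\|^2_{\mathbb H^{a_n}}\lesssim a_n^dV(z)=n\varepsilon_n^2.$$
By (6.1) and Lemma 4.7(i), a multiple of $\varepsilon_n$ is a prior rate.

In the smooth case the same conclusion follows from (6.2) and Lemma 4.2(ii), with $K=(2\gamma^{-1}\log n)^{1/r}$ and $a$ a large multiple of $a_n$. In both cases Lemma 6.1 completes the proof. The result is uniform because $w_0\in\mathcal F$ was allowed to depend on $n$. □

6.3. *Proof of Theorem 2.1(ii).* Let $m=\lceil\log_2n\rceil$. Lemma 4.4 with $x=2^m$ gives
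$$\Pi\big(A\le\bar a,\ J_m(w)\ge(K/800)^m\big)\le e^{-cn^2}\qquad\text{if }\bar a\ge1,\ K\ge1600\,\bar a\sqrt{2m}.\tag{6.3}$$

Take $\theta\in(0,1]$, with $\theta=1$ if $r=1$, and let $\varepsilon_n'=\eta_n(\theta a_n)\in[\theta^{d/2}\varepsilon_n,\varepsilon_n]$. Consider
$$w_{0,n}(t)=\varepsilon_n'e^{-\|t\|^2}\cos Kt_1.$$
By (6.1) and Lemma 4.7(i) with $v_n=0$, a multiple of $\varepsilon_n'$ is a prior rate, and the multiple does not depend on $\theta$ or $K$. By Lemma 6.1, $\{A>L\theta a_n\}$ is negligible, with $L$ independent of $\theta$ and $K$. Choose $K=1600L\theta a_n\sqrt{2m}$. Since $\theta a_n\ge\sqrt{\log n}$ eventually, we can take $L$ so large that $4\pi m/K$ is at most the side of $Q$.

In the Hölder case, $\|w_{0,n}\|_\alpha\lesssim\varepsilon_nK^\alpha\lesssim\theta^\alpha$. In the smooth case the square norm of $w_{0,n}$ is at most a multiple of $\varepsilon_n^2e^{\gamma K^r}\lesssim n^{-c+C\gamma\theta^r}$. Hence $w_{0,n}\in\mathcal F$ for large $n$ if $\theta$ is small, or if $r=1$ and $\gamma$ is small.

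Let $\xi=\frac14\varepsilon_n'\inf_Qe^{-\|t\|^2}$, which exceeds $2^{-m}$ for large $n$. Suppose that $h_Q\le c\varepsilon_n$ for a small $c$. By (4.5) there is $s$ such that $|w-s-w_{0,n}|\le\xi$ outside a subset of $Q$ of volume $|Q|/100$. Then $w-s$ oscillates with frequency $K$ and amplitude $\xi$, and Lemma 4.3 gives $J_m(w)\ge(K/400)^m$. By (6.3) with $\bar a=L\theta a_n$, the set $\{h_Q\le c\varepsilon_n\}$ is negligible.

For noninteger $\alpha$, take instead the Weierstrass function
$$w_0(t)=\theta\sum_{i\ge1}q^{-i\alpha}\cos(q^it_1),\qquad q\ge800,\quad q^\alpha\ge9,$$
which belongs to $\mathcal F$ for small $\theta\le1$. By Section 6.2, $\{A>La_n\}$ is negligible. Let $K=q^j$ be the smallest power of $q$ above $1600La_n\sqrt{2m}$, and let $\xi=\theta K^{-\alpha}/4\asymp\varepsilon_n$. The terms with $i>j$ have sum at most $\xi/2$ in modulus. The sum $w_1$ of the terms with $i<j$ satisfies $J_m(w_1)\le(K/800)^m$.

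If $h_Q\le c\varepsilon_n$ for a small $c$, then by (4.5) some $w-s-w_1$ oscillates with frequency $K$ and amplitude $\xi$. Hence $J_m(w)\ge(K/400)^m-(K/800)^m\ge(K/800)^m$, and (6.3) applies again. □

6.4. *Proof of Theorem 2.2.* Let $L_n$ denote a power of $\log n$ that may change from line to line. Apply (3.1) and Theorem 3.1(i) with $\nu$ in place of $G$ and $z=n$. Since $\nu(T_k)\lesssim e^{-c\|k\|^\beta}$, the corresponding function $V$ satisfies $V(n)\le L_n$. We obtain a tolerance $\delta$ of size $L_n/\sqrt n$ with $\varphi(a,\delta)\le L_na^d$ for all $a\ge1$.

Let $\chi$ be a smooth cutoff that equals one on the ball of radius $R=(2\log n)^{1/\beta}$ and vanishes outside the ball of radius $2R$. The assumptions give $\|\chi w_0\|_\alpha\le L_n$ and $\int_{\|t\|>R}(w_0^2+w_0^4)\,d\nu\lesssim1/n$. Apply Lemma 4.2(i) to $\chi w_0$ with $K=a=n^{1/(2\alpha+d)}$. For large $n$ this yields $v\le1+w_0^+$ with $\Delta(v)\le L_na^{-2\alpha}$ and $\|v\|^2_{\mathbb H^a}\le L_na^d$.

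The three parts of Lemma 4.7 now show in turn that $L_na^{-\alpha}$ is a prior rate, that $\{A>L_na\}$ is negligible, and that $\{h\ge L_na^{-\alpha}\}$ is negligible. □

6.5. *Proof of Theorem 2.3.* (i) Let $\mathrm{KL}(w,\sigma)$ be the mean of $\log(p_0/p_w)$ under $P_0$. For densities it equals
$$\int p_0\log p_0\,dG-\int w\,dG_0+\log\int e^w\,dG.$$
If $v$ is bounded, then $\mathrm{KL}(w,\sigma)\to\mathrm{KL}(v,\sigma_0)$ as $\int F(w-v)\,d\nu\to0$ and $\sigma\to\sigma_0$. For densities this follows from $|e^x-1|\le|x|+2F(x)$. In the other two settings convergence in $L_2(G)$ already suffices.

Truncating $\log p_0$, $w_0$ or $\Psi^{-1}(r_0)$ gives a bounded $v$ for which $\mathrm{KL}(v,\sigma_0)$ is arbitrarily small. By the continuity just noted we can replace $v$ by a smooth, compactly supported function, and next, by Lemma 4.2 with $a=1$, by a bounded element of $\mathbb H^1$. The tolerances $\delta_z$ formed with $\nu$ have size tending to zero. Hence (4.4), Theorem 3.1(i) and Lemma 4.5(i) show that $\Pi(\mathrm{KL}<\varepsilon^2/2)>0$ for every $\varepsilon>0$. By Jensen's inequality and the law of large numbers, every constant $\varepsilon>0$ is a prior rate.

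By Lemma 4.7(ii), $\{A^d>\theta n\}$ is then negligible for every $\theta>0$. Given $\varepsilon$, fix $z$ such that $\delta_z$ has size $\varepsilon$. For small $\theta$ and large $n$, Theorem 3.1(i) gives $\varphi((\theta n)^{1/d},\delta_z)\le C\theta nV(z)\le n\varepsilon^2$. By Lemma 4.7(iii), $\{h\ge2M_0\varepsilon\}$ is negligible.

(ii) We take $w_0(t)=\sum_j\chi_j(t)\cos K_jt_1$, with $1\le K_1\le K_2\le\cdots$. Here $0\le\chi_j\le1$ is smooth and equals one on a unit cube $R_j$. The supports of the $\chi_j$ are compact and disjoint, miss $Q$, and move to infinity. Let $D$ be the constant of Lemma 4.7(i) for $B=2$ and $\|w_0\|_\infty\le1$.

Choose the $\chi_j$ and numbers $\varepsilon_j\downarrow0$ inductively, as follows. Given $R_j$, use (4.5) to take $\varepsilon_j$ so small that $h<2M_0D\varepsilon_j$ implies, for some $s$, that $|w-s-w_0|\le1/4$ outside a subset of $R_j$ of volume $1/100$. Then place all later supports so far out that their total $G$-mass is at most a small multiple of $\varepsilon_j^2$. These choices do not involve the frequencies.

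Fix $j$. In what follows, constants may depend on $j$ but not on the frequencies. The sum of the first $j$ terms of $w_0$ has $C^1$-norm $O(K_j)$. Lemma 4.2(i), with $K=a$ a large multiple of $K_j$, gives $v\le2$ with $\Delta(v)\le\varepsilon_j^2$ and $\|v\|^2_{\mathbb H^a}\lesssim K_j^d$. Theorem 3.1(i) gives a tolerance of size $\varepsilon_j$ with $\varphi(2a,\delta)\lesssim K_j^d$. Thus Lemma 4.7 applies along $n_j=\lceil C_jK_j^d\rceil$, for suitable $C_j$ and all sufficiently large $K_j$. Along this sequence $D\varepsilon_j$ is a prior rate, and $\{A\le K_j,\ h\ge2M_0D\varepsilon_j\}$ is negligible.

If $h<2M_0D\varepsilon_j$, then some $w-s$ oscillates on $R_j$ with frequency $K_j$ and amplitude $1/4$. Lemmas 4.3 and 4.4 with $m=d$ give, for a sufficiently small $\theta_j\le1$,
$$\Pi(A\le\theta_jK_j,\ h<2M_0D\varepsilon_j)\le\exp(-c\theta_j^{-d}K_j^d)\le e^{-n_j}.$$
Next apply (4.5) and Theorem 3.1(ii) for the uniform distribution on $Q$, with $z$ so large that $c\theta_j^dV(z)\ge2C_j$. This gives $\zeta_j>0$ such that, for all large $K_j$,
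$$\Pi(A>\theta_jK_j,\ h_Q\le\zeta_j)\le e^{-n_j}.$$
Since $\varepsilon_j\to0$, the sets in both displays are negligible, and hence so is $\{h_Q\le\zeta_j\}$. As $\zeta_j$ does not depend on the frequencies, we can take $K_j$ so large that also $\rho_{n_j}\le\zeta_j$. □

6.6. *Proof of Theorem 2.4.* We may assume that the asserted rate is at most one. Let $I=\{k:ng_k\ge1\}$ and $a_k=(ng_k)^{1/(2\alpha+d)}$. Then $g_ka_k^{-2\alpha}=a_k^d/n$ and
$$n\varepsilon_n^{*2}\asymp\sum_{k\in I}a_k^d+n\sum_{k\notin I}g_k\ge\#I.$$
Let $\delta$ be the tolerance $\delta_z$ with $z=n$. It has size $O(\varepsilon_n^*)$. Given all the $A_k$, the tiled field is Gaussian with unit variances, and Lemma 4.1 gives
$$-\log\Pi\big(|w|\le\delta\mid(A_k)\big)\lesssim(\log n)^{1+d}\sum_{k\in I}(1+A_k^d).\tag{6.4}$$

For $k\in I$, apply Lemma 4.2(i) with $K=a=a_k$ to $w_0$ times a smooth cutoff around $T_k$, and let $v$ equal the resulting function on $T_k$. Put $v=0$ on the other cubes. Then $v$ is uniformly bounded and $\Delta(v)\lesssim\varepsilon_n^{*2}$. The event that $a_k\le A_k\le2a_k$ for all $k\in I$ has probability at least $\exp(-C\sum_Ia_k^d)$. On this event the square RKHS norm of $v$ is $O(\sum_Ia_k^d)$. The proof of Lemma 4.7(i) now shows that $\varepsilon_n=C\varepsilon_n^*(\log n)^{(1+d)/2}$ is a prior rate.

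By Chernoff's bound, $\{\sum_IA_k^d>Cn\varepsilon_n^2\}$ is negligible for large $C$. So is $\{\min_IA_k\le2^{-n^2}\}$, since $\#I\le n$. The remaining values of $(A_k:k\in I)$ are covered by at most $(2n^2)^{\#I}$ products of intervals of the form $(2^{i-1},2^i]$, on each of which $\sum_IA_k^d\lesssim n\varepsilon_n^2$. By (4.4) and (6.4), Lemma 4.6 applies to each product, with $\varepsilon$ a large multiple of $\varepsilon_n(\log n)^{(1+d)/2}$. Since $\#I\log n=o(n\varepsilon^2)$, the maximum of the tests satisfies (4.6). This proves the first assertion.

For the lower bound, keep finitely many $k$, with $g_k>0$, that carry half of the sum defining $\varepsilon_n^{*2}$. Divide $Q_k$ into $\lceil a_k\rceil^d$ equal cubes $R$. In each $R$ place two disjoint smooth bumps of opposite signs and height $c\lceil a_k\rceil^{-\alpha}$. By (2.2), the square $L_2(G)$-norm of each bump is at least a multiple of $g_k\wedge n^{-1}$. Reducing first the height of one bump and then the heights of both, we obtain a function $\psi_R$ with
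$$\int\psi_R\,dG=0,\qquad\int\psi_R^2\,dG=c'(g_k\wedge n^{-1}).$$
For $\omega_R\in\{0,1\}$ take $w_0=\sum\omega_R\psi_R$, or $w_0=\log(1+\sum\omega_R\psi_R)$ for densities. These functions belong to $\mathcal F$ if $c$ is small. Changing one $\omega_R$ alters the density of an observation only where $X\in R$, by a square Hellinger distance of order $g_k\wedge n^{-1}$. The affinity of the two $n$-fold products is therefore bounded away from zero. Since $h^2\ge\sum_Rh_R^2$, Assouad's argument bounds the minimax risk below by a multiple of $\sum_k\lceil a_k\rceil^d(g_k\wedge n^{-1})\asymp\varepsilon_n^{*2}$. □

6.7. *Inconsistency in regression.* It remains to prove the last assertion of Theorem 2.5. Choose disjoint balls $B_j\subset\mathbb R^d$ that miss $Q$ and move to infinity, with $G(B_1)\le1/4$ and $G(B_{j+1})\le G(B_j)/2$. Let $\chi_j$ be smooth, supported in $B_j$, and equal to one on at least half of its $G$-mass. Put $w_0=\sum_jM_j\chi_j$ and $n_j=\lceil1/G(B_j)\rceil$. We choose the $M_j$ inductively.

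Let $E_j$ be the event that exactly one of the first $n_j$ covariates falls in $\bigcup_{i\ge j}B_i$, and that $\chi_j=1$ at this point. Its probability is bounded away from zero. On $E_j$, label this observation $(X_1,Y_1)$. Then $Y_1$ is $M_j$ plus an error, and the other observations do not involve $M_j,M_{j+1},\dots$.

The posterior of $(A,\sigma)$ given the other observations is equivalent to the prior. The full posterior is obtained by weighting it with the predictive density of $Y_1$. This density is normal, with a mean that is bounded in $(a,\sigma)$ and with variance
$$\sigma^2+1-\mathbf k_a^T(\Sigma_a+\sigma^2I)^{-1}\mathbf k_a.$$
Here $\mathbf k_a=(e^{-a^2\|X_1-X_i\|^2})_{i\ge2}$, and $\Sigma_a$ is the covariance matrix of $(W^a_{X_i})_{i\ge2}$.

Let $\bar\sigma$ be the largest point in the support of the prior on $\sigma$. The variance is bounded away from $\bar\sigma^2+1$ on $\{a\le n_j^2\}$, and tends to this upper bound as $a\to\infty$ and $\sigma\to\bar\sigma$. As $M_j\to\infty$ the larger variances dominate, so that $\Pi(A\le n_j^2\mid\mathcal D_{n_j})\to0$ almost surely on $E_j$. Fix $M_j$ so large that
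$$E\big[1_{E_j}\Pi(A>n_j^2\mid\mathcal D_{n_j})\big]\ge P(E_j)/2.$$

Given the data, $\sigma$ and $A=a>n_j^2$, the variable $w(t)$ is normal with variance at least $1-\sigma^{-2}\sum_ie^{-2a^2\|t-X_i\|^2}$. The sum has integral $O(n_ja^{-d})=o(1)$. So for large $j$ the variance is at least $1/2$ on half of $Q$, and the conditional mean of
$$h_Q^2\gtrsim\int_Q\big((w-w_0)^2\wedge1\big)\,dt$$
is bounded away from zero. Hence the expected posterior mean of $h_Q^2$ does not tend to zero along $n_j$. Since $h_Q$ is bounded, the assertion follows. □
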